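# Short proofs of the optimal competitive ratios for online fractional hedonic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullinger, Romen and Schlenga showed that online welfare maximization in fractional hedonic games admits a $(\frac13-\frac1n)$-competitive algorithm under random arrival, and that no algorithm beats $\frac13$. We give short, self-contained proofs of both statements and remove the $\frac1n$ loss. Our algorithm keeps every agent available with probability exactly $\frac13$ from the first step. The impossibility proof adds the probabilities of disjoint events in one double star. We also give a short proof of their second result, the optimal deterministic ratio $1/(6+4\sqrt2)$ when coalitions may be dissolved.

## 1. Model and results

A *fractional hedonic game* [1] consists of a set $N$ of $n$ agents and rational values $v(x,y)$ of arbitrary sign, with $v(x,x)=0$. In a coalition $C$, agent $x\in C$ has utility
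$$u_x(C)=\frac1{|C|}\sum_{y\in C}v(x,y).$$
The *welfare* of a coalition or partition is the sum of its agents' utilities, and $\mathrm{OPT}$ is the maximum welfare of a partition of $N$. Replacing $v(x,y)$ and $v(y,x)$ by their mean changes no welfare, so we assume $v$ is symmetric. The welfare of $C$ is then
$$\mathrm{SW}(C)=\frac2{|C|}\sum_{\{x,y\}\subseteq C}v(x,y).$$
In particular, the welfare of a pair is its value. A *matching* is a partition into pairs and singletons.

In the online problem [5], agents arrive one at a time and reveal their values with earlier agents. Each newcomer must irrevocably join an existing coalition or start a new one. The algorithm does not know $n$. Consequently, **its partition after any prefix of the input is its output on the subgame formed by that prefix**.

Let $\mathrm{ALG}$ be the welfare of the output. An algorithm is *$c$-competitive under random arrival* if $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}$ for every game when the order is uniformly random. A *run on $S\subseteq N$* is an execution on the subgame induced by $S$, in uniformly random order.

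A game is in the *tree domain* if its positive pairs form a forest and every other pair has value less than minus the total value of that forest. In such a game, every coalition of three or more agents has negative welfare. Hence $\mathrm{OPT}$ is the maximum weight of a matching.

**Theorem 1 (random arrival).**

(a) There is a randomized polynomial-time online algorithm that outputs a matching and satisfies $\mathbb E[\mathrm{ALG}]\ge\frac13\mathrm{OPT}$ for every game.

(b) No randomized online algorithm is $c$-competitive for any $c>\frac13$, even on the tree domain.

Since $\mathrm{OPT}$ is always at least the maximum weight of a matching, $\frac13$ is also the optimal ratio for weighted matching with random vertex arrivals and unknown $n$.

Under *free dissolution* [2], the order is adversarial, but the algorithm may split one coalition into singletons before placing each newcomer. Here $c$-competitive means $\mathrm{ALG}\ge c\cdot\mathrm{OPT}$ for every game and every order.

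**Theorem 2 (free dissolution).** The optimal competitive ratio of deterministic algorithms is $1/(6+4\sqrt2)$.

### Previous results

The best previous results, and the only previous proofs I know, are due to Bullinger, Romen and Schlenga [3]. They prove Theorem 1(a) with $\frac13-\frac1n$ in place of $\frac13$, Theorem 1(b), and Theorem 2.

Their random-arrival algorithm builds on Kesselheim et al. [7] and Ezra et al. [4]. The latter obtained the tight asymptotic ratio $\frac5{12}$ for matching when $n$ is known. For matching with cancellations, the optimal deterministic ratio is $1/(3+2\sqrt2)$, by McGregor [8] and Badanidiyuru Varadaraja [9]. Bullinger and Romen [2] treat its vertex-arrival version.

### What is new

The removal of the $\frac1n$ loss is new, but the main contribution is the simpler proofs. They use no outside result, except that the running time in Theorem 1(a) relies on the assignment problem being solvable in polynomial time.

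**Theorem 1(a).** We keep three earlier ideas: re-solving the offline problem at each arrival [7], computing availability by conditioning on the last arrival [4], and using a fractional relaxation [3]. We write the relaxation as a maximum-weight permutation. The new step is to start the process at its stationary availability $\frac13$. This removes the sampling phase, the time-dependent recurrence and the corrective deletions of [3]. We then compare directly with each agent's optimal utility, which removes their monotonicity lemma and reduction to special instances.

**Theorem 1(b).** Double stars with geometric weights come from [3]. That proof reduces to matching algorithms, normalizes the algorithm three times, analyzes two coupled recurrences on stars, and transfers the result to double stars. We replace these steps by one telescoping sum, which applies to an arbitrary algorithm.

**Theorem 2.** We use the threshold rule of [8, 2], the gradually increasing offers of [9], and the star coalitions of [3]. A standard vertex-cover potential replaces the cited matching guarantee and the offline approximation theorem of [6]. In the adversary, a single alternating sequence of offers produces all the stars. This avoids the two-part phases and decaying error parameters of [3]. The sequence lemma imported there from [9] becomes one application of the AM–GM inequality.

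## 2. Proof of Theorem 1(a)

For each nonempty $S\subseteq N$, let $\pi_S$ be a permutation of $S$ maximizing the weight $\sum_{x\in S}v(x,\pi_S(x))$. Fixed points are allowed. Finding $\pi_S$ is an assignment problem.

Ties must be broken independently of the arrival order. To do so, give the agents independent uniform labels in $[0,1]$, and apply a fixed deterministic solver to $S$ sorted by label. (Only the order of the labels matters, and it can be generated online by random insertion.) We condition on the labels throughout, so $\pi_S$ depends only on $S$.

The algorithm marks some singletons as *available*.

> **Algorithm.** When $z$ arrives, let $S$ be the set of agents present, including $z$.
>
> 1. If $\pi_S(z)=z$, leave $z$ single and make it available with probability $\frac13$.
> 2. Otherwise, if $\pi_S(z)$ is available, pair it with $z$. Both are now unavailable.
> 3. Otherwise, leave $z$ single and make it available.

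**Lemma.** At the end of a run on $S$, each $x\in S$ is available with probability exactly $\frac13$.

*Proof.* We use induction on $|S|$ and condition on the last arrival $z$. It is uniform in $S$, and the earlier steps form a run on $S\setminus\{z\}$.

Suppose $\pi_S(x)=x$, which includes the base case $|S|=1$. If $z=x$, rule 1 gives probability $\frac13$. If $z\neq x$, the last step does not affect $x$, so the probability is $\frac13$ by induction.

Now suppose $\pi_S(x)\ne x$.

- If $z=x$, then $x$ becomes available exactly when $\pi_S(x)$ is unavailable. By induction, this has probability $\frac23$.
- If $z=\pi_S^{-1}(x)$, then $x$ is available afterwards with probability $0$.
- For every other $z$, the last step does not affect $x$, so the probability is $\frac13$ by induction.

The first two cases are equally likely, so the average is $\frac13$. ∎

Fix an optimal partition, and let $C(x)$ be the coalition containing $x$. For $x\in S$, let $f(x,S)$ be the average of $v(x,y)$ over the other members $y$ of $C(x)\cap S$, or $0$ if there are none.

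Arrange each of the distinct sets $C(x)\cap S$ in a uniformly random cycle. This gives a random permutation of $S$ in which $x$ contributes $f(x,S)$ to the expected weight. Since $\pi_S$ has maximum weight,
$$\sum_{x\in S}v(x,\pi_S(x))\ \ge\ \sum_{x\in S}f(x,S).\tag{1}$$

Let $z_t$ be the $t$-th arrival and let $N_t=\{z_1,\dots,z_t\}$. Given $N_t=S$ and $z_t=z$, the expected welfare gained in step $t$ is $\frac13v(z,\pi_S(z))$. This is trivial if $\pi_S(z)=z$, and otherwise follows from the lemma applied to $S\setminus\{z\}$. Given $N_t=S$, the agent $z_t$ is uniform in $S$. By (1), the expected gain in step $t$ is therefore at least $\frac13\mathbb E[f(z_t,N_t)]$. Summing over $t$ gives
$$\mathbb E[\mathrm{ALG}]\ \ge\ \frac13\sum_{x\in N}\mathbb E[f(x,S_x)],\tag{2}$$
where $S_x$ consists of $x$ and all earlier agents.

Fix $x$ and put $k=|C(x)|$. If $k\ge2$, then with probability $\frac{k-1}k$ the agent $x$ is not the first of $C(x)$ to arrive. Given this event, the other $k-1$ members play symmetric roles. Thus
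$$\mathbb E[f(x,S_x)]=\frac{k-1}{k}\cdot\frac1{k-1}\sum_{y\in C(x)}v(x,y)=u_x(C(x)).$$
If $k=1$, both $f(x,S_x)$ and $u_x(C(x))$ are $0$. Hence the sum in (2) equals $\mathrm{OPT}$. ∎

## 3. Proof of Theorem 1(b)

Take any algorithm that is $c$-competitive on the tree domain. Fix an integer $m\ge1$ and a rational $\varepsilon\in(0,\frac14]$. The agents are $a,b,a_1,\dots,a_m,b_1,\dots,b_m$, with
$$v(a,b)=1,\qquad v(a,a_j)=v(b,b_j)=\varepsilon^j.$$
All other pairs have value $-2$. The positive values sum to less than $2$, so this game and all its subgames are in the tree domain.

Call a positive pair $e\subseteq S$ *dominant in $S$* if every other pair in $S$ has value at most $\varepsilon v(e)$. For such a pair,
$$\Pr[\text{a run on }S\text{ ends with }e\text{ as a coalition}]\ \ge\ c-2\varepsilon.\tag{3}$$
Indeed, a partition has at most two coalitions of positive welfare, because each is a pair containing $a$ or $b$. If $p$ is the probability in (3), then $c\,v(e)\le\mathbb E[\mathrm{ALG}]\le (p+2\varepsilon)\,v(e)$.

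Now run the algorithm on the whole game, and define the following events for $1\le j\le m$.

- $E$: the pair $\{a,b\}$ is a coalition at the end.
- $A_j$: the pair $\{a,a_j\}$ is a coalition just before the first of $b,a_1,\dots,a_{j-1}$ arrives.
- $B_j$: the pair $\{b,b_j\}$ is a coalition just before the first of $a,b_1,\dots,b_{j-1}$ arrives.

**The events are pairwise disjoint.** Coalitions only grow, so during an execution each agent belongs to at most one coalition of size two. Hence $E,A_1,\dots,A_m$ are disjoint, and so are $E,B_1,\dots,B_m$. Finally, $A_j$ requires $a$ to arrive before $b$, while $B_k$ requires the opposite.

**Their probabilities.** The pair $\{a,b\}$ is dominant in the whole game, so $\Pr[E]\ge c-2\varepsilon$.

Let $S_j$ be the set of agents that precede all of $b,a_1,\dots,a_{j-1}$. It contains $a$ and $a_j$ exactly when these two come first among the $j+2$ agents $a,b,a_1,\dots,a_j$. This has probability $\frac2{(j+1)(j+2)}$, and in that case $\{a,a_j\}$ is dominant in $S_j$.

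Given $S_j=S$, the order of $S$ is uniform. Since the algorithm does not know that more agents will come, its first $|S|$ steps are a run on $S$. By (3),
$$\Pr[A_j]\ \ge\ (c-2\varepsilon)\,\frac2{(j+1)(j+2)}.$$
The same bound holds for $B_j$. Adding the probabilities gives
$$1\ \ge\ (c-2\varepsilon)\left(1+2\sum_{j=1}^m\frac2{(j+1)(j+2)}\right)=(c-2\varepsilon)\left(3-\frac4{m+2}\right).$$
Letting $\varepsilon\to0$ and $m\to\infty$ yields $c\le\frac13$. ∎

**Remark.** The bound also holds if the algorithm is only required to be $c$-competitive on games with at least $n_0$ agents. Pad the game to $n$ agents, giving each added agent value $-2$ with everyone else. Then (3) holds whenever $|S|\ge n_0$, and $\Pr[|S_j|<n_0]\le mn_0/n$. Letting $n\to\infty$ first gives the same inequality.

## 4. Proof of Theorem 2

### The algorithm

Put $\lambda=1+1/\sqrt2$. The algorithm maintains a matching. Let $p(x)$ be the value of the current pair of $x$, or $0$ if $x$ is single.

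When $z$ arrives, call an earlier agent $x$ *eligible* if $v(z,x)>\lambda p(x)$. If no agent is eligible, leave $z$ single. Otherwise choose an eligible $x$ maximizing $v(z,x)$, dissolve its pair if it has one, and form $\{z,x\}$.

Let $h(x)\ge0$ be the largest value that $p(x)$ has taken so far. When $z$ arrives, each earlier $x$ is either ineligible, or $z$ obtains a pair of value at least $v(z,x)$. So at the end, $v(z,x)\le\lambda(h(z)+h(x))$ for all pairs. Summing inside a coalition gives $\mathrm{SW}(C)\le2\lambda\sum_{x\in C}h(x)$, and therefore
$$\mathrm{OPT}\le(2+\sqrt2)\sum_{x\in N}h(x).$$

Consider a step that forms a pair $\{z,x\}$ of value $w$, and let $p$ be the previous value of $p(x)$. The welfare rises by $w-p$, while $\sum h$ rises by at most $w+(w-p)$. Since $w>\lambda p$, we have $p\le\sqrt2\,(w-p)$, so
$$w+(w-p)\le(2+\sqrt2)(w-p).$$
Hence $\sum h\le(2+\sqrt2)\,\mathrm{ALG}$, and $\mathrm{OPT}\le(2+\sqrt2)^2\,\mathrm{ALG}=(6+4\sqrt2)\,\mathrm{ALG}$.

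### The adversary

Take a deterministic $c$-competitive algorithm with $0<c\le1$. We may build the input adaptively, and the guarantee must hold after every arrival. Fix an integer $L\ge2$ and a rational $\delta$ with $0<\delta\le c/(2L^2)$.

Start with two agents of mutual value $y_0=1$. The algorithm must pair them, and from now on its welfare must be at least $c$. We maintain the following invariant: exactly one of the algorithm's coalitions contains a positive pair, and that coalition has size two. Call it the *held pair*. The algorithm's welfare is at most the value of the held pair.

**Phases.** Phase $i=1,2,\dots$ starts with a held pair $\{a,b\}$ of value $y_{i-1}$. The $k$-th newcomer of the phase makes an *offer*: it has value $k\delta$ with $a$ if $k$ is odd, and with $b$ if $k$ is even. Its value with the other held agent is $-(y_{i-1}+k\delta)$. Its value with every other earlier agent is $0$.

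Adding the newcomer to $\{a,b\}$ would leave no coalition of positive welfare. To keep its welfare positive, the algorithm must therefore do one of two things:

- *reject* the offer, keeping $\{a,b\}$ unchanged; or
- *accept* it, dissolving $\{a,b\}$ and pairing the newcomer with the recipient of the offer.

Both preserve the invariant. Offers grow without bound, so one is eventually accepted. This ends the phase and *drops* the other held agent, which is never held again. Let $y_i$ be the accepted value.

**Stars.** We have $y_i\ge c\ge2L^2\delta$, so at least $2L$ offers were rejected in phase $i$. The last $2L$ of these have value at least $y_i-2L\delta\ge(1-\frac1L)y_i$, and $L$ of them went to each of $a$ and $b$. Rejected newcomers have value $0$ with one another. Thus each of $a$ and $b$, together with its $L$ newcomers, forms a star coalition of welfare at least
$$\frac2{L+1}\cdot L\cdot\Big(1-\frac1L\Big)y_i=\theta y_i,\qquad\text{where }\theta=\frac{2(L-1)}{L+1}.$$

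Consider the moment just before the last arrival of phase $i+1$. Take both stars of that phase, and the star of the dropped agent from each of phases $1,\dots,i$. These coalitions are disjoint. With $s_i=y_1+\dots+y_i$ and $\beta=c\theta$, competitiveness gives
$$y_i\ge\beta\,(s_i+2y_{i+1}).$$

For $i\ge2$, substitute $y_i=s_i-s_{i-1}$ and $y_{i+1}=s_{i+1}-s_i$, and apply AM–GM:
$$(1+\beta)s_i\ \ge\ s_{i-1}+2\beta s_{i+1}\ \ge\ \sqrt{8\beta\,s_{i-1}s_{i+1}}.$$
Squaring gives
$$\frac{s_{i+1}}{s_i}\le\frac{(1+\beta)^2}{8\beta}\cdot\frac{s_i}{s_{i-1}}.$$
All ratios $s_{i+1}/s_i$ exceed $1$, so they cannot decay geometrically. Hence $(1+\beta)^2\ge8\beta$. Since $\beta<2$, this forces $\beta\le3-2\sqrt2$. As $L\to\infty$ we have $\theta\to2$, so
$$c\le\frac{3-2\sqrt2}2=\frac1{6+4\sqrt2}.\qquad∎$$
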